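\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,mathrsfs}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\def\<{\langle}
\def\>{\rangle}
\def\a{\alpha}
\def\e{\varepsilon}
\def\s{\sigma}
\def\w{\omega}
\def\z{\zeta}
\def\R{\mathbb R}
\def\V{\mathbb V}
\def\LL{\mathscr L}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Div}{div}
\numberwithin{equation}{section}

\begin{document}
\title[Harmonic vector fields on space forms]
{A Short Classification of Harmonic Conformal and Quadratic Gradient Fields on Space Forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A vector field is called harmonic when it is a harmonic section of the tangent bundle for some generalised Cheeger-Gromoll metric. Benyounes, Loubeau and Wood classified such fields within several families of conformal fields on spheres and hyperbolic spaces, and among the quadratic gradient fields on spheres. A short proof of their whole classification is given, including the scale factors and metric parameters. The same argument determines all harmonic conformal fields on these spaces: apart from the known loop on the hyperbolic plane, each is a Killing field or a gradient.
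\end{abstract}

\maketitle

\section{Introduction}

Let $(M,g)$ be a connected Riemannian manifold of dimension $n\geqslant2$. Once $TM$ has a metric, a vector field $\s\colon M\to TM$ has an energy. For the Sasaki metric and compact $M$, only parallel fields are harmonic maps \cite{Ish,Nou}. This led Benyounes, Loubeau and Wood \cite{BLW1} to the {\sl generalised Cheeger-Gromoll metrics\/} $h_{p,q}$ ($p,q\in\R$), which replace the vertical part of the Sasaki metric at $e\in TM$ by $(1+|e|^2)^{-p}(\<X,Y\>+q\<X,e\>\<Y,e\>)$. Put:
$$
u=|\s|^2=2F,\qquad \nabla^*\nabla=-\tr\nabla^2,\qquad \Delta=-\Div\nabla.
$$
Then $\s$ is {\sl $(p,q)$-harmonic\/} if it solves the equation for harmonic sections of $h_{p,q}$:
\begin{equation}\label{EL}
(1+u)\nabla^*\nabla\s+2p\,\nabla_{\nabla F}\s
=\bigl(p|\nabla\s|^2-pq|\nabla F|^2-q(1+u)\Delta F\bigr)\s.
\end{equation}
It is {\sl harmonic\/} if this holds for some pair $(p,q)$ of {\sl metric parameters.} Vector fields related by an isometry are {\sl congruent,} and have the same metric parameters.

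The main result of \cite{BLW3} is a classification of harmonic fields on the sphere $S^n$ and hyperbolic space $H^n$, stated one family at a time. The families are conformal gradients (Theorem 2.2 there), Killing fields (3.7), loxodromic fields (4.3), dipole deformations (5.2), conformal fields in dimension two (6.4 and 6.5), and quadratic gradients on spheres (7.2). The spherical conformal gradients had been treated in \cite{BLW1}, and the quadratic gradients in \cite{BLW2}; other metrics on $TS^n$ are studied in \cite{BLT}. Friswell and Wood \cite{FW} later carried the calculations for conformal gradients and Killing fields over to pseudo-Riemannian hyperquadrics. They obtained a criterion for harmonicity of Killing fields that uses no normal form, and a classification of these fields in dimension two.

In this paper we prove every part of the classification by a shorter route. Section \ref{secgrad}, on conformal gradients, stays close to \cite{BLW3}. In Section \ref{seckill} we solve for the parameters of a harmonic Killing field first and read off its geometric type afterwards, so that rotations, translations and parabolic fields need not be examined separately. In Section \ref{sechigh} one component of \eqref{EL}, which involves neither $p$ nor $q$, is used to show that for $n\geqslant3$ a harmonic conformal field is a Killing field or a gradient. This replaces the computations for loxodromic and dipole fields, and appears to be new for other conformal fields. In Section \ref{sectwo} we show that on a surface the covariant derivative of a harmonic conformal field, viewed as a complex function, has constant argument on some disc. This replaces the analysis in \cite{BLW3} of a quartic in three variables modulo a quadric. It also applies to all conformal fields on $H^2$, whereas that analysis concerns the sums of a Killing field and a conformal gradient. Finally, in Section \ref{secquad} the eigenvalues of a quadratic potential are counted by summing the roots of a cubic. No result of the papers just discussed is assumed, \eqref{EL} being taken as the definition.

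All the constants in the classification come from a single calculation, which we do now. Write $S$ for the endomorphism $X\mapsto\nabla_X\s$ and $S^*$ for its adjoint. For any vector field:
\begin{equation}\label{basic}
\nabla F=S^*\s,\qquad \nabla_{\nabla F}\s=SS^*\s,\qquad
\Delta F=\<\nabla^*\nabla\s,\s\>-|S|^2.
\end{equation}
Suppose $\nabla^*\nabla\s=\nu\s$ for a constant $\nu\neq0$, and work away from the zeros of $\s$. If $p=0$ then \eqref{EL} reads:
\begin{equation}\label{pzero}
q\,\Delta F=-\nu.
\end{equation}
If $p\neq0$ then \eqref{EL} forces $\nabla_{\nabla F}\s=\z\s$ for some function $\z$. Whenever such a $\z$ exists, \eqref{basic} gives $|\nabla F|^2=u\z$ and $|S|^2=\nu u-\Delta F$, so that, as in \cite{BLW3}, equation \eqref{EL} is equivalent to:
\begin{equation}\label{scalar}
(p+q+qu)\Delta F+p(2+qu)\z+\nu\bigl(1+(1-p)u\bigr)=0.
\end{equation}

\begin{lemma}\label{lemmain}
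Suppose that $u$ is non-constant and:
$$
\nabla^*\nabla\s=\kappa m\,\s,\qquad
\nabla_{\nabla F}\s=\kappa(\mu-u)\s,\qquad
\Delta F=\kappa(\ell u-k\mu),
$$
for constants $\kappa,m,\ell,k,\mu$ with $\kappa m\ell\neq0$. Then $\s$ is $(p,q)$-harmonic if and only if:
$$
q(p-\ell)=0,\qquad
\mu\bigl((k-2)p+kq\bigr)=m,\qquad
q(1+\mu)+(k-2)\mu=m+2-\ell.
$$
\end{lemma}

\begin{proof}
Since $u$ takes infinitely many values, \eqref{scalar} says that the polynomial:
$$
P(t)=(p+q+qt)(\ell t-k\mu)+p(2+qt)(\mu-t)+m\bigl(1+(1-p)t\bigr)
$$
is zero. This happens exactly when its $t^2$ coefficient, $P(0)$ and $P(-1)$ all vanish. These conditions are the three stated equations, with the third multiplied by $p$. The first two exclude $p=0$, which would give $q=0$ and then $m=0$.
\end{proof}

\section{Conformal Gradient Fields}\label{secgrad}

From now on $M=S^n$ or $M=H^n$, with curvature $\e=1$ or $\e=-1$ respectively. Let $\V$ be $\R^{n+1}$ with the inner product $\<x,y\>=x_1y_1+\dots+x_ny_n+\e x_{n+1}y_{n+1}$. We realise $M$ as the quadric $\<x,x\>=\e$, taking the sheet $x_{n+1}>0$ if $\e=-1$. The part of $v\in\V$ tangent to $M$ at $x$ is $v^\top=v-\e\<v,x\>x$, and the flat derivative $D$ of $\V$ is related to $\nabla$ by the Gauss formula:
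\begin{equation}\label{gauss}
\nabla_XY=(D_XY)^\top=D_XY+\e\<X,Y\>x.
\end{equation}
Hence, for $a\in\V$ and any linear map $L\colon\V\to\V$:
\begin{align}
\nabla_X(Lx+a)^\top&=(LX)^\top-\e\<Lx+a,x\>X,\label{cov}\\
\Div(Lx)^\top&=\tr L-\e(n+1)\<Lx,x\>.\label{div}
\end{align}
For any vector field $\s$, the definition of $\nabla^*\nabla$ and the Ricci identity give:
\begin{equation}\label{ricci}
\Div S=-\nabla^*\nabla\s,\qquad \Div S^*=\nabla\Div\s+\e(n-1)\s,
\end{equation}
where $\Div S=\sum_i(\nabla_{E_i}S)E_i$ for an orthonormal frame $\{E_i\}$. Recall that $\s$ is {\sl conformal\/} if $S+S^*=2fI$ for some function $f$. In that case $\Div\s=nf$, and adding the two equations \eqref{ricci} yields:
\begin{equation}\label{rough}
\nabla^*\nabla\s=\e(n-1)\s+(n-2)\nabla f.
\end{equation}

Let $a\in\V$, and put $\a(x)=\<a,x\>$ and $\mu=\<a,a\>$. The {\sl conformal gradient field\/} with {\sl pole\/} $a$ is $\s=\nabla\a=a^\top$. It has $u=\mu-\e\a^2$, and $S=-\e\a I$ by \eqref{cov}. Therefore by \eqref{rough} and \eqref{basic}:
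\begin{equation}\label{graddata}
\nabla^*\nabla\s=\e\s,\qquad
\nabla_{\nabla F}\s=\e(\mu-u)\s,\qquad
\Delta F=\e\bigl((n+1)u-n\mu\bigr).
\end{equation}

\begin{theorem}\label{thmgrad}
A non-trivial conformal gradient field on $M$ is $(p,q)$-harmonic if and only if one of the following holds:
\begin{enumerate}
\item $n>2$, $\mu=1/(n-2)$ and $(p,q)=(n+1,\,2-n)$;
\item $\mu=-1$ and $(p,q)=(n+1,\,1-n+1/n)$;
\item $n>2$, $\mu=-1$ and $(p,q)=(1/(2-n),\,0)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Since $\a$ is non-constant so is $u$. By \eqref{graddata}, the equations of Lemma \ref{lemmain} are:
$$
q(p-n-1)=0,\qquad \mu\bigl((n-2)p+nq\bigr)=1,\qquad (q+n-2)(1+\mu)=0.
$$
If $q=0$ then the second requires $n>2$, and we obtain (3). If $q\neq0$ then $p=n+1$, and the two factors of the third give (1) and (2).
\end{proof}

Cases (2) and (3) occur only on $H^n$, because $\mu>0$ on the sphere.

\section{Killing Fields}\label{seckill}

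The Killing fields on $M$ are the fields $\s(x)=Ax$ with $A\colon\V\to\V$ skew-symmetric. Our models, defined for $2r\leqslant n$, are:
$$
\Sigma_r(x)=(-x_2,x_1,\dots,-x_{2r},x_{2r-1},0,\dots,0).
$$
By \eqref{cov} a Killing field has $SX=(AX)^\top$, so $\nabla F=-(A^2x)^\top=-A^2x-\e ux$. From this, \eqref{rough} and \eqref{div}:
\begin{equation}\label{killdata}
\begin{gathered}
\nabla^*\nabla\s=\e(n-1)\s,\qquad
\nabla_{\nabla F}\s=-A^3x-\e u\,\s,\\
\Delta F=\e(n+1)u+\tr A^2.
\end{gathered}
\end{equation}
We first recall the familiar case of constant length.

\begin{lemma}\label{lemhopf}
If a Killing field $\s$ has constant length $\w>0$ then $M=S^n$ and $A^2=-\w^2I$; that is, $n$ is odd and $\s/\w$ is a Hopf field. Such a field is $(p,q)$-harmonic if and only if $p=1+1/\w^2$.
\end{lemma}

\begin{proof}
By \eqref{basic}, $|S|^2=\e(n-1)\w^2$, so $\e=1$. Polarising $|Ax|^2=\w^2|x|^2$ gives $A^2=-\w^2I$. Finally \eqref{EL} reduces to $1+\w^2=p\w^2$.
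\end{proof}

In the remaining cases the scale of the field is fixed by the following equation, in which $1\leqslant r\leqslant n/2$:
\begin{equation}\label{twist}
2(r-1)\mu\bigl(n+1+(n+1-2r)\mu\bigr)=(n-1)(1+\mu).
\end{equation}
If $r=1$ its only root is $\mu=-1$. If $r>1$ it is a quadratic with one root of each sign, and $-1$ is not a root. Thus, unless $r=\e=1$, there is exactly one $\w_0>0$ for which $\e\w_0^2$ is a root. (With $\mu=\e\w^2$, \eqref{twist} is the twist equation of \cite{BLW3}.)

\begin{theorem}\label{thmkill}
A Killing field of non-constant length on $M$ is harmonic if and only if it is congruent to $\w_0\Sigma_r$, where $1\leqslant r\leqslant n/2$, and $r>1$ if $M=S^n$. Its metric parameters are unique, namely $p=n+1$ and:
$$
q=\frac{1-n}{2}\quad\text{if $r=1$},\qquad
q=\frac{2(1-r)\,\w_0^2}{\w_0^2+\e}\quad\text{if $r>1$}.
$$
\end{theorem}

\begin{proof}
Suppose $\s$ is harmonic. By \eqref{killdata} $\Delta F$ is non-constant, so \eqref{pzero} shows that $p\neq0$. Hence $A^2(Ax)\in\R Ax$ for all $x\in M$, and so for all $x$ in the open cone over $M$. The image of this cone under $A$ is open in $\im A$ and is covered by the finitely many eigenspaces of $A^2$. One of them therefore contains $\im A$:
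\begin{equation}\label{square}
A^2=-\e\mu I\quad\text{on $\im A$, for some $\mu\in\R$.}
\end{equation}

Now let $A$ be any skew-symmetric map satisfying \eqref{square}, with $u$ non-constant, and let $2r$ be its rank. Then $2r\leqslant n$, since otherwise $u\equiv\mu$. As $A^2$ maps $\V$ into $\im A$ we have $\tr A^2=-2r\e\mu$. So by \eqref{killdata} Lemma \ref{lemmain} applies, with $(\kappa,m,\ell,k)=(\e,n-1,n+1,2r)$, and $\s$ is $(p,q)$-harmonic if and only if:
$$
q(p-n-1)=0,\qquad 2\mu\bigl((r-1)p+rq\bigr)=n-1,\qquad q(1+\mu)=2(1-r)\mu.
$$
By the second equation $\mu\neq0$. If $q=0$ then the third gives $r=1$, contradicting the second. So $q\neq0$ and $p=n+1$. For $r=1$ the system now says that $\mu=-1$ and $q=(1-n)/2$. For $r>1$ it says that $\mu$ solves \eqref{twist} and $q=2(1-r)\mu/(1+\mu)$. Since $\w\Sigma_r$ satisfies \eqref{square} with $\mu=\e\w^2$, it only remains to show that a harmonic $\s$ is congruent to some $\w\Sigma_r$.

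Suppose $\e\mu<0$. Then $\im A$ is the sum of the eigenspaces of $A$ for the real eigenvalues $\pm\sqrt{-\e\mu}$. These consist of null vectors, because $\<Av,v\>=0$. So $\e=-1$ and each has dimension at most one, whence $r=1$. But then $\mu=-1$ and $\e\mu=1$, a contradiction.

Therefore $\e\mu=\w^2$ with $\w>0$. By \eqref{square}, $\im A$ meets its orthogonal complement $\ker A$ trivially, so it is non-degenerate, and $A/\w$ is an isometric complex structure on it. If $v\in\im A$ were timelike then $v$ and $Av$ would be orthogonal timelike vectors, which is impossible. Thus $\im A$ is spacelike, and in an adapted orthonormal basis $\s=\w\Sigma_r$.
\end{proof}

\section{Conformal Vector Fields in Higher Dimensions}\label{sechigh}

Let $n\geqslant3$. By the classical infinitesimal form of Liouville's theorem, the conformal fields on a connected Riemannian $n$-manifold form a space of dimension at most $(n+1)(n+2)/2$; see for example \cite{Der}. The Killing fields and conformal gradients on $M$ already span a space of this dimension. So every conformal field on $M$ is uniquely a sum:
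$$
\s=K+C,\qquad K(x)=Ax,\qquad C(x)=a^\top=a-\e\a x,
$$
with $A$ skew-symmetric. By \eqref{cov}, $S=\Omega-\e\a I$, where $\Omega X=(AX)^\top$ is skew-symmetric. Hence by \eqref{rough} and \eqref{basic}:
\begin{equation}\label{mixdata}
\nabla^*\nabla\s=\e\s+\e(n-2)K,\qquad
\nabla_{\nabla F}\s=\a^2\s-\Omega^2\s.
\end{equation}

\begin{theorem}\label{thmhigh}
If $n\geqslant3$ then every harmonic conformal field on $M$ is a Killing field or a conformal gradient field.
\end{theorem}

\begin{proof}
Suppose $\s$ is harmonic, with $A\neq0$ and $a\neq0$. By \eqref{EL} and \eqref{mixdata}, at every point:
\begin{equation}\label{mix}
\e(n-2)(1+u)K-2p\,\Omega^2\s\in\R\s.
\end{equation}
The vector $\Omega\s$ is orthogonal to both $\s$ and $\Omega^2\s$, and therefore also to $K$. So $\<K,\Omega C\>=0$, which may be written:
$$
\<x,x\>\<Ax,Aa\>=\<a,x\>\<Ax,Ax\>.
$$
This identity is homogeneous in $x$, so it extends from $M$ to $\V$. The quadratic form $\<x,x\>$ has rank greater than two, hence is irreducible, and so it divides $\<Ax,Ax\>$. In other words $K$ has constant length $\w>0$.

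By Lemma \ref{lemhopf}, $M=S^n$ and $A^2=-\w^2I$. Since $\Omega\s=A\s+\<\s,K\>x$ we obtain $\Omega^2\s=-\w^2\s+\<\s,K\>K$, and \eqref{mix} becomes:
$$
\bigl((n-2)(1+u)-2p\<\s,K\>\bigr)K\in\R\s.
$$
On the great hypersphere $E$ orthogonal to $Aa$ we have $\<K,C\>=\<Ax,a\>=0$. At points of $E$ where $C\neq0$ it follows that $K\notin\R\s$, and hence:
$$
(n-2)(1+\w^2+|C|^2)=2p\,\w^2.
$$
But $E$ passes through $a/|a|$, so $|C|$ takes every value in $[0,|a|]$ on $E$. This is a contradiction.
\end{proof}

\section{Conformal Vector Fields in Dimension Two}\label{sectwo}

Let $n=2$, and let $J$ be the complex structure given by an orientation of $M$. For constant $\theta$ the rotation $e^{\theta J}$ is a parallel isometry of $TM$, so it preserves the solutions of \eqref{EL}, as was observed in \cite{BLW3}. A field $\s$ is conformal precisely when $S=fI+hJ$ for some functions $f,h$; that is, when $\s$ is holomorphic. Put $\z=f^2+h^2$. Then $SS^*=S^*S=\z I$ and $|S|^2=2\z$, so by \eqref{rough} and \eqref{basic}:
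\begin{equation}\label{twodata}
\nabla^*\nabla\s=\e\s,\quad
\nabla_{\nabla F}\s=\z\s,\quad
|\nabla F|^2=u\z,\quad
\Delta F=\e u-2\z.
\end{equation}

\begin{prop}\label{proptwo}
If $\s$ is a non-trivial harmonic conformal field on $M^2$ then $e^{-\theta J}\s$ is a conformal gradient field, for some constant $\theta$.
\end{prop}

\begin{proof}
If $F$ were constant then the last two equations of \eqref{twodata} would give $u=0$. So there is an open disc $U$ on which $\nabla F\neq0$, and there $u,\z>0$. By \eqref{twodata}, equation \eqref{scalar} reads:
$$
q\bigl(2+(2-p)u\bigr)\z=\e(1+u)(1+qu).
$$
Thus $q\neq0$, and after shrinking $U$ we have $\z=Z(u)$, where $Z(t)$ is a rational function with neither a zero nor a pole at $t=0$. Nothing else about $Z$ will be used.

On $U$ write $S=\rho\,e^{\theta J}$, with $\rho=\sqrt\z$ and $\theta$ a smooth function. Then:
$$
-\e\s=\Div S=S(\nabla\log\rho+J\nabla\theta).
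$$
Applying $S^*$ gives $-\e\nabla F=\frac12\nabla\z+\z J\nabla\theta$. Since $\frac12\nabla\z=Z'(u)\nabla F$, this says:
\begin{equation}\label{theta}
J\nabla\theta=-G(u)\nabla F,\qquad\text{where $G=(Z'+\e)/Z$.}
\end{equation}
The left hand side is divergence-free. So by \eqref{twodata}:
$$
2tZG'+(2Z-\e t)G=0,
$$
for all $t$ in the interval $u(U)$, and hence as an identity of rational functions. Thus $y=tG$ solves the linear equation $2Zy'=\e y$, which is non-singular near $t=0$, and $y(0)=0$. Therefore $G=0$, and $\theta$ is constant by \eqref{theta}.

Replacing $\s$ by $e^{-\theta J}\s$, we may assume that $S=\rho I$ on $U$. Then $\nabla\rho=\Div S=-\e\s$, and by \eqref{gauss}:
$$
D_X(\s-\rho x)=\rho X-\e\<X,\s\>x+\e\<X,\s\>x-\rho X=0.
$$
So $\s-\rho x$ is a constant vector $a$, and $\s=a^\top$ on $U$. Both fields are holomorphic, so they agree on $M$.
\end{proof}

On $H^2$ let $\s_0=\Sigma_1$, and let $\s_1$ be the conformal gradient with pole $(0,0,1)$. These fields are orthogonal and both have squared length $x_1^2+x_2^2$, so we may choose the orientation to make $\s_0=J\s_1$. The loop found in \cite{BLW3} is:
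$$
\LL=\{e^{tJ}\s_1:t\in\R\}=\{\sin t\,\s_0+\cos t\,\s_1:t\in\R\}.
$$

\begin{theorem}\label{thmtwo}
A non-trivial conformal field $\s$ on $M^2$ is $(p,q)$-harmonic if and only if $M=H^2$, $\s$ is congruent to an element of $\LL$, and $(p,q)=(3,-1/2)$.
\end{theorem}

\begin{proof}
By Proposition \ref{proptwo} and rotation invariance, the non-trivial $(p,q)$-harmonic conformal fields are exactly the fields $e^{\theta J}a^\top$ with $a^\top$ non-trivial and $(p,q)$-harmonic. By Theorem \ref{thmgrad} this means $\<a,a\>=-1$ and $(p,q)=(3,-1/2)$. In that case $M=H^2$, and an orientation-preserving isometry takes $a$ to $\pm(0,0,1)$.
\end{proof}

Theorems \ref{thmgrad}, \ref{thmkill}, \ref{thmhigh} and \ref{thmtwo}, with Lemma \ref{lemhopf}, list all harmonic conformal fields on $M$. In particular they settle the other two conformal families of \cite{BLW3}. The {\sl loxodromic fields\/} are certain sums $K+C$ of a non-trivial Killing field and a non-trivial conformal gradient. The {\sl dipole deformation fields\/} are the sums with $K(x)=\tau(\<b,x\>w-\<w,x\>b)$ and $C=(sb)^\top$, where $w\in M$, $b\in T_wM$ is a unit vector, and $s,\tau\in\R$.

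\begin{corollary}
A loxodromic field is $(p,q)$-harmonic if and only if $M=H^2$, the field is congruent to an element of $\LL$, and $(p,q)=(3,-1/2)$. A harmonic dipole deformation field is a Killing field or a conformal gradient field.
\end{corollary}

\begin{proof}
Theorems \ref{thmhigh} and \ref{thmtwo} leave only the dipole deformations on $H^2$ to consider. The splitting $K+C$ is unique and respected by isometries, and for elements of $\LL$ the pole of $C$ is timelike or zero. Since $b$ is spacelike, $s=0$.
\end{proof}

\section{Quadratic Gradient Fields on Spheres}\label{secquad}

Take $M=S^n$. A symmetric map $Q\colon\V\to\V$ defines a function $\xi(x)=\<Qx,x\>$ on $M$, and the {\sl quadratic gradient field\/} $\s=\frac12\nabla\xi=(Qx)^\top$. Adding a multiple of $I$ to $Q$ leaves $\s$ unchanged. At a point $x$ put $B=Q-\xi(x)I$. Then $\s=Bx$, and by \eqref{cov} and \eqref{div}:
$$
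SX=(BX)^\top,\qquad \Div\s=\tr Q-(n+1)\xi.
$$
In particular $S^*=S$, so $\nabla F=S\s=B^2x-ux$. From this and \eqref{ricci}:
\begin{equation}\label{quaddata}
\nabla^*\nabla\s=(n+3)\s,\qquad \nabla_{\nabla F}\s=(B^3x)^\top-u\,\s.
\end{equation}

\begin{prop}\label{propquad}
If $\s$ is non-trivial and $(p,q)$-harmonic then $p\neq0$, and $Q$ has exactly two distinct eigenvalues.
\end{prop}

\begin{proof}
There are at least two eigenvalues, since $\s$ is non-trivial. If $p=0$ then \eqref{pzero} holds on a dense set, hence everywhere, contradicting $\int_M\Delta F=0$. So $p\neq0$, and by \eqref{quaddata} for each $x\in M$ there are $b,c\in\R$ with $B^3x=b\,Qx+c\,x$. For a dense set of $x$, the component of $x$ in each eigenspace of $Q$ is non-zero, and then every eigenvalue is a root of the cubic:
$$
(t-\xi(x))^3-bt-c.
$$
Three distinct eigenvalues would therefore have sum $3\xi(x)$, making $\xi$ constant and $\s$ trivial.
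\end{proof}

Let $\Gamma_r=\frac12\nabla(x_1^2+\dots+x_r^2)$, and consider the equation:
\begin{equation}\label{lambda}
(r-2)\lambda^4+2(r^2-5)\lambda^2-8(r+1)=0.
\end{equation}
It has no real root if $r=2$, and exactly one positive root $\lambda_0$ if $r\geqslant3$. In the next proof, the use of the symmetry $\xi\mapsto-\xi$ to equate the multiplicities of the eigenvalues follows an argument in \cite{BLT}.

\begin{theorem}\label{thmquad}
A non-trivial quadratic gradient field on $S^n$ is harmonic if and only if $n=2r-1$ with $r\geqslant3$ and the field is congruent to $\lambda_0\Gamma_r$. Its metric parameters are unique, namely:
$$
p=r+1,\qquad 2q=\frac{(2-r)(r+1)}{r+1+\lambda_0^2/4}.
$$
\end{theorem}

\begin{proof}
By Proposition \ref{propquad} we may assume that $p\neq0$ and that $Q$ has eigenvalues $\pm\lambda/2$, with $\lambda>0$. Put $\mu=\lambda^2/4$. Then $u=\mu-\xi^2$, so $S\s=\nabla F=-2\xi\s$. Hence:
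$$
\nabla_{\nabla F}\s=4\xi^2\s=4(\mu-u)\s,\qquad
\Delta F=2\xi\tr Q+2(n+3)u-2(n+1)\mu.
$$
Thus \eqref{scalar} is a polynomial identity in $\xi$, whose odd part is $2(p+q+qu)\xi\tr Q$. Since $p\neq0$, harmonicity requires $\tr Q=0$. This means that $n+1=2r$, with $r\geqslant2$, and that $\s$ is congruent to $\lambda\Gamma_r$.

For such fields Lemma \ref{lemmain} applies with $(\kappa,m,\ell,k)=(4,(r+1)/2,r+1,r)$, so $\s$ is $(p,q)$-harmonic if and only if:
$$
q(p-r-1)=0,\qquad
\mu\bigl((r-2)p+rq\bigr)=\frac{r+1}2,\qquad
q(1+\mu)+(r-2)\mu=\frac{3-r}2.
$$
As $\mu>0$ and $r\geqslant2$ is an integer, the third equation excludes $q=0$. So $p=r+1$. Subtracting the second equation from $r+1$ times the third replaces the latter by:
$$
2q(r+1+\mu)=(2-r)(r+1).
$$
With this value of $q$ the second equation becomes $2(r-2)\mu^2+(r^2-5)\mu=r+1$, which is \eqref{lambda}.
\end{proof}

\end{document}
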